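\documentclass[epj,final]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{The permittivity and permeability of the quantum vacuum beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
It has been proposed that the constants $\varepsilon_0$ and $\mu_0$ are entirely due to virtual charged pairs. The sum rules expressing this idea rest on oscillator models or on perturbation theory. We prove such a sum rule in an interacting quantum theory: $N$ species of charged scalars on a four-dimensional lattice, coupled to a compact gauge field that has no action of its own. For large but finite $N$, the permittivity and permeability are determined with a relative error $O(\ln\ln N/\ln N)$, uniformly in the masses down to zero. To logarithmic accuracy, a species of charge $q$ and bare mass $m$ contributes $(q^2/48\pi^2)\ln[1/(m^2+1/N)]$ in lattice units. This establishes the one-loop formula at infinite bare charge for $m^2\gtrsim1/N$. For lighter species the logarithm saturates, and the contribution becomes independent of the mass. The speed of light follows as an explicit average of the limiting speeds of the particles.
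}
\maketitle

The permittivity of a piece of glass is something one can calculate. A weak field induces a dipole moment in each molecule, and adding up these moments gives the polarization $\vec P$. The induced currents give the magnetization $\vec M$ in the same way. Such a calculation accounts for only one term in each of the relations
\begin{equation}
\vec D=\varepsilon_0\vec E+\vec P,\qquad \vec H=\vec B/\mu_0-\vec M .
\end{equation}
The other terms come from the Maxwell action, whose coefficients are taken from experiment.

Leuchs, Villar and S\'anchez-Soto~\cite{LVS} suggested that these coefficients also describe a medium, made of virtual pairs. Treating each pair as an oscillator with an energy gap $\hbar\omega_0$, they obtained
\begin{equation}
\varepsilon_0=\frac{\hbar\omega_0}{mc^2}\,\frac{e^2}{\hbar c}\sum_j q_j^2 ,
\label{source}
\end{equation}
where $q_je$ are the charges of the elementary particles. The masses drop out if the gap is proportional to the rest energy. The prefactor is adjustable, and the volume of a pair is chosen so that $\varepsilon_0\mu_0=1/c^2$. Related models appear in Refs.~\cite{LS,Urban,MM}.

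The most developed form of the proposal~\cite{HSL,LHS} replaces the oscillator by the one-loop vacuum polarization, cut off at the Landau pole $k_L$. In units of $e^2/\hbar c$, a Dirac particle then contributes $(q^2/12\pi^2)\ln(k_L^2/m^2)$, and a scalar one quarter of this. The formula goes back to Landau and Pomeranchuk and to Zel'dovich~\cite{Landau}. Akama and Hattori~\cite{Akama} calculated its first correction in the inverse number of species.

These calculations do not bound the terms they omit. If the pairs supply the whole response, the bare charge is infinite, and the fluctuations of the field act back on the pairs. A lattice makes the question precise. Gauge actions induced by lattice matter were studied in Refs.~\cite{Bander,BZ}. Guth, and Fr\"ohlich and Spencer~\cite{FS}, proved that a Coulomb phase exists when a gauge action is put in by hand.

In this paper we derive matching upper and lower bounds on the induced constants, with all field fluctuations and lattice monopoles included. The bounds hold for arbitrarily light particles, where loops of many sizes contribute and the logarithm dominates. We know of no earlier proof of the sum rule in this regime. We first describe the model and state the bounds, and then treat the electric and the magnetic response in turn.

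Consider a cubic box $\Lambda\subset\mathbb Z^4$ centred at the origin, with direction $0$ as Euclidean time. The lattice spacing, $\hbar$ and $e$ are set to one. Each link carries an angle $\theta$, integrated with the uniform measure. There are $N$ complex fields $\Phi_j$, vanishing outside $\Lambda$, and the entire action is
\begin{equation}
\sum_{j,x}\Big[\sum_{\rho=0}^3t_{j\rho}\big|e^{iq_j\theta_\rho(x)}\Phi_j(x+\hat\rho)-\Phi_j(x)\big|^2+m_j^2|\Phi_j(x)|^2\Big].
\label{model}
\end{equation}
We take $t_{j0}=1$ and $t_{j1}=t_{j2}=t_{j3}=v_j^2$, so that each species has its own limiting speed $v_j$. We fix an integer $Q$ and assume
\begin{equation}
q_j\in\{1,\dots,Q\},\quad 1/Q\le v_j\le Q,\quad 0\le m_j\le1,
\label{assume}
\end{equation}
with $q_j=1$ for at least $N/Q$ species. The letter $C$ denotes positive constants that depend only on $Q$ and may change from line to line, and $\ell=\ln N$. We write $d$ for the exterior derivative, $\delta$ for its adjoint, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the Euclidean product and norm, both on the lattice and on $\mathbb R^4$. The sum of absolute values is $\|\cdot\|_1$.

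Integrating out the matter and expanding the logarithm of each determinant in powers of the hopping gives the exact weight $e^{-U}$, with
\begin{equation}
U(\theta)=-\sum_\gamma w_\gamma\cos(\theta,\gamma),\quad
w_\gamma=\frac{P_j(\gamma)}{n}\Big(\frac{s_j}{s_j+m_j^2}\Big)^{n}.
\label{loops}
\end{equation}
A loop $\gamma$ is the world line of a virtual pair. It consists of a species $j$ and a closed walk of $n\ge4$ steps in $\Lambda$, with a marked starting point. Here $s_j=2+6v_j^2$, and $P_j(\gamma)$ is the probability of the path for a random walk with step probabilities $t_{j\rho}/s_j$. We also use $\gamma$ for the current of the loop, which is $q_j$ times the net number of passages through each link. Averages with this weight are written $\langle\cdot\rangle$.

To each loop we attach a surface. Halve the time interval of the walk repeatedly, down to single steps. Each halving defines a triangle, whose vertices are the positions at the two ends and at the midpoint. Take as its sides the staircase paths that adjust the four coordinates in order. Reordering their segments shows that the triangle is the boundary of six signed rectangles. The sum of all these rectangles, multiplied by $q_j$, is an integer plaquette field $S_\gamma$ with $\delta S_\gamma=\gamma$. It lies in the smallest box containing the walk, and $\|S_\gamma\|_1\le Cn^2$. Its sum $A_\gamma^{\rho\sigma}$ over the plaquettes parallel to the $\rho\sigma$ plane is the charge times the projected area. This is the electric or magnetic dipole moment of the pair, integrated over time.

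Let $\sum^0$ denote a sum over loops in $\mathbb Z^4$ that start at the origin, and $[X]_n$ the average over closed walks of $n$ steps. For $X\ge0$, the loops of species $j$ and length $n$ contribute at most
\begin{equation}
Cn^{-3}e^{-m_j^2n/C}[X]_n
\label{count}
\end{equation}
to $\sum^0w_\gamma X_\gamma$. We shall need the estimates\footnote{The $s$-step probabilities obey $p_s(x)\le C/s^2$, and $p_n(0)\ge1/(Cn^2)$ for even $n$~\cite{LL}. This gives Eq.~(\ref{count}). It also shows that an increment of a closed walk over $s$ steps takes any given value with probability at most $C/\min(s,n-s)^2$, and that each half of a closed walk has a bounded density with respect to the free walk. For the free walk, $\sum x_\rho\Delta x_\sigma$ is a martingale whose fourth moment is at most $Cn^4$, by Burkholder's inequality. This proves the first estimate.

For the second, fix the positions at even times. Each double step along two different axes then goes round one of the two sides of a plaquette, by an independent fair choice. There are at least $n/C$ such steps, except with exponentially small probability. Let $X$ count the pairs of even times, equal ones included, at which the positions coincide; then $[X]_n\le Cn$. By the Schwarz inequality these steps start from at least $n^2/(CX)$ distinct sites. We can therefore select $r\ge n^2/(CX)$ of them whose plaquettes share no link. With all other choices fixed, each selected plaquette carries a nonzero current for at least one of its two choices. Hence $\|\gamma\|^2$ dominates a binomial variable with parameters $r$ and $1/2$, and the conditional mean of $(1+\|\gamma\|^2)^{-1}$ is at most $2/(r+1)\le CX/n^2$.}
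\begin{equation}
[\,|A|^4]_n\le Cn^4,\qquad [(1+\|\gamma\|^2)^{-1}]_n\le C/n,
\label{rw1}
\end{equation}
and\footnote{By Hoeffding's inequality and the lower bound on $p_n(0)$, all increments over $s$ steps are at most $C\sqrt{s\ln n}$, for every $s$, except with probability $Cn^{-20}$. The exceptional walks are negligible because $\|S\|_1\le Cn^2$. For the others, the level of the construction with intervals of about $s$ steps has at most $Cn/s$ triangles, each with area at most $Cs\ln n$ and bounded multiplicity. There are at most $C\ln n$ levels, so $\|S\|_1\le Cn\ln^2n$. Two triangles of one level can overlap only if their starting points are within $C\sqrt{s\ln n}$. If they are $u$ intervals apart along the closed walk, this has probability at most $\min(1,C\ln^2n/u^2)$, whose sum over $u$ is at most $C\ln n$. The mean squared norm of one level is thus at most $Cn\ln^2n$, and that of $S$ is at most $Cn\ln^4n$, on the nonexceptional walks. Both estimates follow.}
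\begin{equation}
[\,\|S\|_1^4]_n\le Cn^4\ln^8n,\quad [\,\|S\|_1^2\|S\|^2]_n\le Cn^3\ln^8n .
\label{rw2}
\end{equation}

If the gauge field did not fluctuate, we could expand Eq.~(\ref{loops}) to second order. Species $j$ would then induce a Maxwell action with coefficients $\sum^0w_\gamma(A_\gamma^{\rho\sigma})^2=q_j^2\Pi_j^{\rho\sigma}(m_j^2)$, the mixed terms vanishing by reflection symmetry. This one-loop function is\footnote{This is the Landau--Peierls susceptibility~\cite{Peierls} of the lattice band. For a walk with $2r$ steps $a_i=\pm1$ along $\rho$ and $2r'$ steps $b_k=\pm1$ along $\sigma$, taken at times $u_i$ and $u_k'$, the area is $\frac12\sum a_ib_k\,\mathrm{sgn}(u'_k-u_i)$. Averaging over all orderings gives the mean square $rr'(1-\frac13-\frac13)=rr'/3$. Now write $1/(nb^n)=\int_0^\infty du\,u^{n-1}e^{-bu}/n!$ with $b=s_j+m^2$, and use $\sum_r x^{2r}/r!^2=I_0(2x)$ and $\sum_r r\,x^{2r}/r!^2=xI_1(2x)$.}
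\begin{multline}
\Pi_j^{\rho\sigma}(m^2)=\frac{t_{j\rho}t_{j\sigma}}3\int_0^\infty du\,u\,e^{-(s_j+m^2)u}\\
\times I_1(2ut_{j\rho})I_1(2ut_{j\sigma})\prod_{\nu\ne\rho,\sigma}I_0(2ut_{j\nu}).
\label{Pi}
\end{multline}
The asymptotics of the Bessel functions give, for $0<m^2\le2$,
\begin{equation}
\begin{gathered}
\Pi_j^{\rho\sigma}=\frac{t_{j\rho}t_{j\sigma}}{48\pi^2v_j^3}\ln\frac1{m^2}+O(1),\qquad \Pi_j^{\rho\sigma}\ge\frac1C,\\
\frac1{Cm^2}\le-\frac{d\Pi_j^{\rho\sigma}}{dm^2}\le\frac C{m^2}.
\end{gathered}
\label{Pifacts}
\end{equation}
We regard $\Pi_j$ as a diagonal matrix acting on the six components of a field. Our bounds involve the two matrices
\begin{equation}
\begin{aligned}
\chi_-&=\sum_jq_j^2\,\Pi_j(m_j^2+\lambda),\qquad\lambda=\ell^{11}/N,\\
\chi_+&=\sum_jq_j^2\min\{\Pi_j(m_j^2),\,\Pi_j(m_j^2+1/N)+C\},
\end{aligned}
\label{chi}
\end{equation}
with the minimum taken entry by entry. Their time-space entries are permittivities, and their space-space entries are inverse permeabilities. For large $N$ all entries lie between $N/C$ and $CN\ell$.

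The true constants are defined by two measurements. For a real plaquette field $f$, put
\begin{equation}
\begin{aligned}
G(f)&=\big\langle(f,\sin d\theta)^2\big\rangle,\\
K(f)&=-\frac{d^2}{du^2}\ln\!\int\!d\theta\;e^{\sum_\gamma w_\gamma\cos(d\theta+uf,\,S_\gamma)}\Big|_{u=0},
\end{aligned}
\label{GK}
\end{equation}
where the sine is taken on each plaquette. The first quantity is the photon propagator, which gives the self-interaction of a weak electric current $\delta f$. The second gives the free energy of a weak magnetic source $df$; it is the helicity modulus used to define the renormalized charge on the lattice~\cite{Cardy}. In Maxwell's theory with Euclidean action $\frac12(F,\chi F)$, the corresponding quantities for a test field $\varphi$ are
\begin{equation}
\begin{aligned}
\mathcal G_\chi(\varphi)&=\sup_a\frac{(\varphi,da)^2}{(da,\chi\,da)}
=\inf_\psi\big(\varphi-\delta\psi,\chi^{-1}(\varphi-\delta\psi)\big),\\
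\mathcal K_\chi(\varphi)&=\inf_a\big(\varphi-da,\chi(\varphi-da)\big).
\end{aligned}
\label{maxwell}
\end{equation}
Here $a$, $\varphi$ and $\psi$ are smooth, compactly supported forms of degree one, two and three. The two expressions for $\mathcal G_\chi$ agree because the closures of the fields $da$ and $\delta\psi$ are orthogonal complements.

Let $\varphi_L(x)=\varphi(x/L)$, sampled on the plaquettes. Our result is the following. \emph{There is a number $N_0$, depending only on $Q$, such that for all $N\ge N_0$ and all $\varphi$,}
\begin{gather}
\mathcal G_{\chi_+}(\varphi)-\frac{\|\varphi\|^2}{N^{5/4}}\le\frac{G(\varphi_L)}{L^4}\le\mathcal G_{\chi_-}(\varphi)+\frac{\|\varphi\|^2}{N^{5/4}},
\label{mainE}\\
\mathcal K_{\chi_-}(\varphi)\le\frac{K(\varphi_L)}{L^4}\le\mathcal K_{\chi_+}(\varphi),
\label{mainM}
\end{gather}
\emph{for every limit point as first $\Lambda\to\mathbb Z^4$ and then $L\to\infty$, at fixed $N$.}

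The two sides match. By Eq.~(\ref{Pifacts}), a species with $m_j^2\ge N^{-1/2}$ contributes at most $C\lambda/m_j^2$ to $\chi_+-\chi_-$. A lighter one contributes at most $C\ln\ell$ to this difference and at least $\ell/C$ to $\chi_-$. Hence, for every mass spectrum,
\begin{equation}
\chi_-\le\chi_+\le\Big(1+C\,\frac{\ln\ln N}{\ln N}\Big)\chi_- .
\label{match}
\end{equation}
All inequalities containing $L$ below are meant in the same limit.\footnote{In this limit lattice and continuum derivatives may be interchanged. The fields $d(La_L)$ and $(da)_L$ differ by $O(L)$ in norm, as do $\delta(L\psi_L)$ and $(\delta\psi)_L$, whereas their norms are of order $L^2$. Each quadratic form to which we apply this is nonnegative and bounded uniformly in $\Lambda$, as shown where it first occurs.}

We begin with the electric response, and first show that fluctuations can only reduce the effect of a loop. Write $W_\gamma=\langle\cos(\theta,\gamma)\rangle$, and let $\partial_b$ be the derivative along a link field $b$. Integration by parts gives, for any smooth $X$,
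\begin{equation}
\langle\partial_bX\rangle^2=\langle X\partial_bU\rangle^2\le\langle X^2\rangle\sum_\gamma w_\gamma W_\gamma(b,\gamma)^2,
\label{ward}
\end{equation}
because $\langle(\partial_bU)^2\rangle=\langle\partial_b^2U\rangle$.

The last sum is at most $CN\|b\|^2$. To see this, let $D_j$ be the positive matrix that defines the action of $\Phi_j$ in the field $\theta=ub$. With dots denoting derivatives at $u=0$,
\begin{equation}
\sum_\gamma w_\gamma(b,\gamma)^2=\sum_j\mathrm{tr}\big[D_j^{-1}\ddot D_j-(D_j^{-1}\dot D_j)^2\big].
\end{equation}
The subtracted trace is nonnegative. The first is at most $C\|b\|^2$, since the massless lattice Green function is bounded in four dimensions.

Choosing $X=\sin(\theta,\gamma)$ and $b=\gamma$ in Eq.~(\ref{ward}), we obtain
\begin{equation}
|W_\gamma|\le\overline W_\gamma=\min\{1,\,C\sqrt N/\|\gamma\|\}.
\label{Wbar}
\end{equation}
By Eq.~(\ref{rw1}), $[\overline W^2]_n\le CN/n$. Pairs whose world lines have many more than $N$ steps are therefore dephased by the field.

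Consider the matrix $\overline\chi=\sum^0w_\gamma\overline W_\gamma A_\gamma\otimes A_\gamma$, which is diagonal by reflection symmetry. Species $j$ contributes at most $q_j^2\Pi_j(m_j^2)$ to it. Moreover, by Eqs.~(\ref{count}) and (\ref{rw1}), its loops with $n>N$ contribute at most $C\sum_{n>N}n^{-1}\sqrt{N/n}\le C$. For those with $n\le N$, raising $m_j^2$ by $1/N$ changes the one-loop sum by at most $C\sum_{n\le N}n^{-1}(n/N)\le C$. Thus $\overline\chi\le\chi_+$.

Now let $\overline H(f)=\sum_\gamma w_\gamma\overline W_\gamma(f,S_\gamma)^2$, summed over all loops in $\mathbb Z^4$. The translates of one loop contribute at most $w_\gamma\overline W_\gamma\|S_\gamma\|_1^2\|f\|^2$, which is summable by Eqs.~(\ref{count})--(\ref{rw2}). The form $\overline H$ is therefore bounded, and dominated convergence gives
\begin{equation}
L^{-4}\,\overline H(\varphi_L)\to(\varphi,\overline\chi\varphi)\le(\varphi,\chi_+\varphi).
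\label{Hbar}
\end{equation}

The four-step loops of unit charge around a plaquette have a total weight of at least $\beta=N/C$, even if all $m_j^2$ are raised by one. From now on we split off the terms $\beta\cos(d\theta)_p$ and count them as separate terms of Eq.~(\ref{loops}). Ginibre's inequality~\cite{Ginibre} states that each $W_\gamma$ increases with all the weights. It gives $\langle\cos(d\theta)_p\rangle\ge I_1(\beta)/I_0(\beta)\ge1-C/N$. With $X=(\varphi_L,\sin d\theta)$ and $b=La_L$, Eqs.~(\ref{ward}) and (\ref{Hbar}) then yield
\begin{equation}
\sqrt{G(\varphi_L)/L^4}\ge\frac{(\varphi,da)-CN^{-1}\|\varphi\|\,\|da\|}{\sqrt{(da,\chi_+da)}} .
\end{equation}
Optimizing over $a$ proves the left half of Eq.~(\ref{mainE}), with an error of at most $CN^{-2}\|\varphi\|^2$.

For the other half we have to show that the shorter loops really do contribute. Give each term of the action an arbitrary phase, and define
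\begin{equation}
Z(y)=\int d\theta\,\exp\sum_\gamma w_\gamma\cos[(\theta,\gamma)+y_\gamma],
\end{equation}
together with $K[z]=-\partial_z^2\ln Z(0)$. In particular, $K(f)=K[z]$ for $z_\gamma=(f,S_\gamma)$. The Fourier coefficients of $Z$ are nonnegative, so $Z$ is largest at $y=0$ and $K[z]\ge0$. If $Z'$ is formed with any weights $0\le w'_\gamma\le w_\gamma$, then
\begin{equation}
K[z]\ge-\partial_z^2\ln Z'(y)\qquad\text{for all }y.
\label{compare}
\end{equation}

The proof uses Ginibre's doubling of variables.\footnote{Equation~(\ref{RSD}) is the counterpart for cosine weights of an inequality of Regev and Stephens-Davidowitz~\cite{RSD}, and the use of the Schwarz inequality follows theirs. Related monotonicity properties of spin models appear in Ref.~\cite{EL}.} In the product $Z(y+z)Z(y-z)$, replace the two integration variables by $\theta_1+\theta_2$ and $\theta_1-\theta_2$, which preserves the uniform measure. The exponent becomes
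\[
\sum_\gamma2w_\gamma\cos[(\theta_1,\gamma)+y_\gamma]\cos[(\theta_2,\gamma)+z_\gamma].
\]
Expanding the exponential shows that the product is a positive semidefinite kernel in $y$ and $z$. The Schwarz inequality for this kernel, at the points $(y\pm z)/2$, reads
\begin{equation}
Z(y)^2Z(z)^2\le Z(0)^2Z(y+z)Z(y-z).
\label{RSD}
\end{equation}
To second order in $z$ this is Eq.~(\ref{compare}) with $w'=w$. For smaller weights, divide each term into two halves and give them the phases $y_\gamma\pm\arccos(w'_\gamma/w_\gamma)$.

We choose the weights $w'$ as follows. Group the plaquettes into blocks according to their base points, using cubes of side $N^3$. Raise every $m_j^2$ by $\lambda/2$, and keep only loops with $n\le N$ whose surface lies in a single block. The split-off terms keep their weight $\beta$. For the phases we take $y_\gamma=(Y,S_\gamma)$, where $Y$ is a random plaquette field with values in $[-\pi,\pi]$ and density proportional to $e^{-U'}$,
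\begin{equation}
U'(Y)=-\sum_\gamma w'_\gamma\cos(Y,S_\gamma).
\label{aux}
\end{equation}
Averages over $Y$ are written $\E$. Unlike $d\theta$, the field $Y$ obeys no constraint, and different blocks are independent.\footnote{Drawing random phases from the Boltzmann weight itself is Nishimori's device~\cite{Nishimori}. Garban and Spencer~\cite{GS} combined it with statistical estimation to prove long-range order in spin systems, and announced an application to deconfinement in $U(1)$ gauge theory. Here the phases of all the loops in a block are correlated, which is what preserves the full contribution of the long loops.}

The density of $Y$ is $\prod_pe^{\beta\cos Y_p}$ times a positive function with nonnegative Fourier coefficients. This implies, for any plaquette field $g$, any set $\mathcal A$ of plaquettes and $0<r\le\pi$,
\begin{gather}
\E\,e^{(g,\sin Y)}\le e^{\|g\|^2/2\beta},
\label{subgauss}\\
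\Pr\big(|Y_p|\ge r\text{ for all }p\in\mathcal A\big)\le\big(C\sqrt N\,e^{-Nr^2/C}\big)^{|\mathcal A|}.
\label{tail}
\end{gather}
For the first, combine $\beta\cos Y_p+g_p\sin Y_p$ into a shifted cosine, whose amplitude is at most $\beta+g_p^2/2\beta$. Removing the shifts can only increase the integral. For the second, keep only the constant Fourier term of $e^{\beta\cos Y_p}$, $p\in\mathcal A$, in the normalization. This gives $\E\prod_{p\in\mathcal A}e^{-\beta\cos Y_p}\le I_0(\beta)^{-|\mathcal A|}$. Markov's inequality and $I_0(\beta)\ge e^\beta/(C\sqrt N)$ complete the proof.

With high probability, $Y$ lies in a region where $U'$ is convex. Let $H'$ be the Hessian of $U'$ at $Y=0$. It satisfies $H'\ge\beta$. By Eqs.~(\ref{count}) and (\ref{rw2}), the sum of the absolute values in any of its rows is at most $CN\ell^5$. Since $1-\cos x\le x^2/2$ and $(g,S)^2\le\|S\|_1\sum_p|S(p)|g_p^2$, the Hessian at a general point is at least $H'-\frac12\max_pV_p$, where
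\begin{equation}
V_p(Y)=\sum_\gamma w'_\gamma|S_\gamma(p)|\,\|S_\gamma\|_1\,(Y,S_\gamma)^2 .
\end{equation}
Write $|X|_k=(\E|X|^k)^{1/k}$ and take $k=\lceil100\ell\rceil$. Equation~(\ref{tail}) gives $|Y_p|_{6k}\le C\sqrt{\ell/N}$. Combining this with Eq.~(\ref{subgauss}) and $|x-\sin x|\le|x|^3$, we get
\begin{equation}
|(Y,S)|_{2k}^2\le C\ell N^{-1}\|S\|^2+C\ell^3N^{-3}\|S\|_1^2 .
\end{equation}
Summing $|S_\gamma(p)|$ over the translates of a loop gives at most $\|S_\gamma\|_1$. Equations~(\ref{count}) and (\ref{rw2}) then imply
\begin{equation}
|V_p|_k\le\frac{C\ell^9}N\sum_j\sum_{n\le N}e^{-(m_j^2+\lambda)n/C}\le\frac{C\ell^9\tau}N,
\end{equation}
where $\tau=\sum_j(m_j^2+\lambda)^{-1}$.

In a given block, consider the set on which $|Y_p|\le C\sqrt{\ell/N}$ and $V_p\le C\ell^9\tau/N$ for all $6N^{12}$ plaquettes. It is convex and symmetric under $Y\to-Y$. By Markov's inequality, its complement has probability at most $CN^{-88}$. On this set the Hessian is at least $(1-\eta)H'$, where
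\begin{equation}
\eta=C\ell^9\tau/N^2,\qquad \ell^9/N\le\eta\le C/\ell^2 .
\end{equation}

The Brascamp--Lieb inequality~\cite{BL} states that, for a density $e^{-U}$ on a convex set with Hessian at least $H>0$, the variance of $X$ is at most the mean of $(\nabla X,H^{-1}\nabla X)$. We apply it in each block to the odd functions $(g,Y)$ and $(g,Y-\sin Y)$. The complement of the convex set adds at most $CN^{-76}\|g\|^2$. Summing over the independent blocks, we find
\begin{gather}
\E(g,Y)^2\le(1+C\eta)\,(g,H'^{-1}g),
\label{BL1}\\
\E(g,Y-\sin Y)^2\le C\ell^2N^{-3}\|g\|^2 .
\label{BL2}
\end{gather}

As $L\to\infty$, the field $\varphi_L$ becomes constant on each block, so we need $H'^{-1}$ only on constant fields. Let $\chi'$ be the one-loop matrix with squared masses $m_j^2+\lambda/2$, restricted to $n\le N$. For constant $g$, the difference $g'=g-H'\chi'^{-1}g$ vanishes farther than $N$ from the boundary of the block. On the remaining fraction $CN^{-2}$ of the block it is at most $C\ell^5\max|g|$. Hence $\|g'\|\le C\ell^5\|g\|/N$, and
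\begin{equation}
\begin{aligned}
(g,H'^{-1}g)&\le(g,\chi'^{-1}g)+\|g\|\,\|g'\|/\beta\\
&\le(1+C\eta)(g,\chi'^{-1}g).
\end{aligned}
\end{equation}
It follows that
\begin{equation}
L^{-4}\,\E(\varphi_L,Y)^2\le(1+C\eta)(\varphi,\chi'^{-1}\varphi).
\label{varY}
\end{equation}
The remaining half of the mass shift absorbs the factor $1+C\eta$. Indeed, Eq.~(\ref{Pifacts}) gives $\chi'-\chi_-\ge\lambda\tau/C$, the omitted loops with $n>N$ amounting to only $CNe^{-\ell^{11}/C}$. On the other hand, $\eta\chi'\le C\lambda\tau/\ell$. For any fixed $C$ and large $N$ we thus have
\begin{equation}
\chi'\ge(1+C\eta)\chi_- .
\label{absorb}
\end{equation}

To transfer this estimate to the gauge field, let $z$ equal $g_p$ on the split-off plaquette terms and vanish on all others. Then
\begin{equation}
0\le K[z]\le\beta\|g\|^2-\beta^2G(g),
\label{KG}
\end{equation}
which also shows that $G$ is bounded. Average Eq.~(\ref{compare}) over $Y$. Since $Z'(y)$ is the mean of $e^{-U'(Y+d\theta)}$ over $\theta$, this is an average with weight $Z'$. The result exceeds $-\partial_z^2\ln\int dY\,Z'$ by the variance of $\partial_z\ln Z'$, so that
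\begin{equation}
K[z]\ge\beta\sum_pg_p^2\,\E\cos Y_p-\beta^2\,\E(g,\sin Y)^2 .
\end{equation}
With $\E\cos Y_p\ge1-C\ell/N$ and Eqs.~(\ref{BL2}) and (\ref{varY})--(\ref{KG}), we arrive at
\begin{equation}
L^{-4}G(\varphi_L)\le(\varphi,\chi_-^{-1}\varphi)+C\ell N^{-2}\|\varphi\|^2 .
\label{Gupper}
\end{equation}
To finish Eq.~(\ref{mainE}) we must still show that test fields $\delta\psi$, which carry no electric current, have a negligible response. This will follow from the magnetic calculation.

We now turn to the magnetic response. Differentiating in Eq.~(\ref{GK}) gives $\sum_\gamma w_\gamma W_\gamma(f,S_\gamma)^2$ minus a variance, so $K\le\overline H$. A shift of $\theta$ shows that $K(f-db)=K(f)$. The right half of Eq.~(\ref{mainM}) therefore follows from Eq.~(\ref{Hbar}). It holds for every $N$.

For the left half we again average Eq.~(\ref{compare}) over $Y$, now with $z_\gamma=(f,S_\gamma)$. This direction is a translation of $Y$ by $f$, and the integral of $\partial_f^2Z'$ over $Y$ vanishes. Hence $K(f)\ge\E(\partial_f\ln Z')^2$. Let $T$ be a bounded function that is unchanged by $Y\to Y+d\theta$ modulo $2\pi$. Then $\E(T\partial_f\ln Z')=-\E(T\partial_fU')$, and the Schwarz inequality gives the Cram\'er--Rao bound
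\begin{equation}
K(f)\ge\big[\E(T\,\partial_fU')\big]^2/\Var T .
\label{CR}
\end{equation}

We would like to take $T=(g,Y)$ with $g=\delta h$, where $h$ is a finitely supported field on the three-dimensional cubes. This equals $(h,dY)$, and it fails to be invariant only because of jumps by $2\pi$. These jumps represent the monopoles, which could screen a magnetic source at large distances. We remove them by the minimum-weight rule used for topological quantum codes~\cite{DKLP}.

Write the value of $dY$ reduced to $[-\pi,\pi)$ as $dY+2\pi M$. The integer field $M$ obeys $|M|\le3$, and it vanishes on a cube unless one of the faces has $|Y_p|\ge\pi/6$. Both $dY+2\pi M$ and $dM$ are invariant. Among the integer fields on the cubes of $\Lambda$ with $dM'=dM$, let $M'$ be the one with the least $\|M'\|_1$, ties being broken lexicographically. Then
\begin{equation}
T=(g,Y)+2\pi\Xi,\qquad\Xi=(h,M-M'),
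\end{equation}
is invariant. We claim that, as $\Lambda\to\mathbb Z^4$,
\begin{equation}
\Var\Xi\le e^{-N/C}\|g\|^2+o(1).
\label{Xi}
\end{equation}

By the Efron--Stein inequality~\cite{ES}, the variance is at most half the sum, over blocks, of the mean squared change of $\Xi$ when that block is drawn afresh. Let $\widetilde Y$ be the field after redrawing one block. Call two cubes neighbours if they lie in a common hypercube. Decompose the union of the supports of $M$, $M'$, $\widetilde M$ and $\widetilde M'$ into connected components.

The constraint $dM'=dM$ holds separately on each component. The restriction of $M'$ to a component is therefore the optimal solution supported there, since otherwise it could be replaced by a better one. The same is true of $\widetilde M'$. If no cube of the component has a face in the redrawn block, then $M=\widetilde M$ on it, hence $M'=\widetilde M'$, and the component does not change $\Xi$.

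Optimality also gives $\|M'\|_1\le\|M\|_1$ and $\|\widetilde M'\|_1\le\|\widetilde M\|_1$ on each component. If the component has $s$ cubes, either $M$ or $\widetilde M$ is thus nonzero on at least $s/12$ of them. A plaquette belongs to four cubes, so either $Y$ or $\widetilde Y$ has modulus at least $\pi/6$ on at least $s/48$ of their faces. There are at most $C^s$ ways to choose a connected set of $s$ cubes through a given cube, together with a subset of its faces. By Eq.~(\ref{tail}), a given cube lies in a component of size $s$ with probability at most $e^{-Ns/C}$.

On a component that avoids the boundary of $\Lambda$, the field $M-M'$ is a conserved current on the dual lattice, of total length at most $6s$. Spanning its cycles by surfaces, we can write it as $d\kappa$, with $\|\kappa\|_1\le Cs^2$ and with $\kappa$ supported within a distance $Cs$. Its contribution $(g,\kappa)$ to $\Xi$ is at most $Cs^2$ times the largest $|g_p|$ within that distance. The same holds for $\widetilde M-\widetilde M'$. A block touches at most $CN^{12}$ cubes, so these components contribute at most
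\begin{equation}
CN^{12}\sum_{s\ge1}s^8e^{-Ns/C}\|g\|^2
\end{equation}
to the Efron--Stein sum. A component that reaches the boundary matters only if it also meets the support of $h$. It then contributes at most $Cs\max|h|$, with $s$ of the order of the side of $\Lambda$ or larger. Such terms vanish as $\Lambda\to\mathbb Z^4$, which proves Eq.~(\ref{Xi}).

It remains to evaluate the numerator in Eq.~(\ref{CR}). Integration by parts gives
\[
\E[(g,\sin Y)\,\partial_fU']=\sum_pg_pf_p\,\E\cos Y_p
\]
and $\E(\partial_fU')^2\le(f,H'f)\le CN\ell^5\|f\|^2$. Equations~(\ref{BL2}) and (\ref{Xi}) bound the variance of $T-(g,\sin Y)$. Hence
\begin{equation}
\big|\E(T\partial_fU')-(f,g)\big|\le C\ell^4N^{-1}\|f\|\,\|g\| .
\end{equation}
With $h=L\psi_L$ and Eq.~(\ref{varY}), the bound (\ref{CR}) becomes
\begin{equation}
\sqrt{\frac{K(\varphi_L)}{L^4}}\ge\frac{(\varphi,\delta\psi)-C\ell^4N^{-1}\|\varphi\|\,\|\delta\psi\|}{\sqrt{(1+C\eta)(\delta\psi,\chi'^{-1}\delta\psi)}} .
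\label{Klower}
\end{equation}
On the right we may replace $\varphi$ by $\varphi-da$. Let this field approach the minimizer $\varphi_*$ in the definition of $\mathcal K_{\chi'}(\varphi)$. Since $\chi'\varphi_*$ is orthogonal to all $da$, we can let $\delta\psi$ approach it. The entries of $\chi'$ differ by at most a factor $C\ell$, so the relative error in the numerator is less than $\eta$. We obtain $L^{-4}K(\varphi_L)\ge\mathcal K_{\chi'}(\varphi)/(1+C\eta)$. By Eq.~(\ref{absorb}), this proves Eq.~(\ref{mainM}).

The same argument supplies the missing electric estimate. Keep only the split-off plaquette terms in $w'$, so that $\chi'=\beta$ and one can take $\eta=C\ell/N$. The direction $z$ of Eq.~(\ref{KG}) is now a translation of $Y$ by $g$. For $f=g=\delta h$ the argument gives $K[z]\ge(1-C\ell^4/N)\beta\|g\|^2$, and therefore
\begin{equation}
L^{-4}G\big((\delta\psi)_L\big)\le C\ell^4N^{-2}\|\delta\psi\|^2 .
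\label{Gcoexact}
\end{equation}
Choose $\psi$ to approach the infimum in $\mathcal G_{\chi_-}(\varphi)$. Then $\|\delta\psi\|\le C\sqrt\ell\,\|\varphi\|$. Apply Eq.~(\ref{Gupper}) to $\varphi-\delta\psi$, Eq.~(\ref{Gcoexact}) to $\delta\psi$, and the triangle inequality to $\sqrt G$. This gives the right half of Eq.~(\ref{mainE}), with an error of at most $C\ell^{5/2}N^{-3/2}\|\varphi\|^2$, and completes the proof.

Within the accuracy of Eq.~(\ref{match}), the electric and the magnetic measurement thus see the same Maxwell medium. By Eqs.~(\ref{Pifacts}) and (\ref{chi}), its constants are
\begin{equation}
\begin{aligned}
\varepsilon&=\frac1{48\pi^2}\sum_j\frac{q_j^2}{v_j}\ln\frac1{m_j^2+1/N}+O(N\ln\ln N),\\
\frac1\mu&=\frac1{48\pi^2}\sum_jq_j^2v_j\ln\frac1{m_j^2+1/N}+O(N\ln\ln N).
\end{aligned}
\label{sumrule}
\end{equation}
When the logarithms are not large, Eq.~(\ref{chi}) is more precise. If all masses are at least $m$, both $\chi_-$ and $\chi_+$ equal the one-loop value with a relative error of at most $C\ell^{11}/(Nm^2)$.

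No relation between $\varepsilon$ and $\mu$ has been imposed, so the speed of light in this medium is a result of the calculation. If all $m_j^2\le1/N$, it is
\begin{equation}
c^2=\frac1{\varepsilon\mu}=\frac{\sum_jq_j^2v_j}{\sum_jq_j^2/v_j}\Big[1+O\Big(\frac{\ln\ln N}{\ln N}\Big)\Big].
\end{equation}
The weights $v_j$ and $1/v_j$ are those found at one loop by Anber and Donoghue~\cite{AD}. When the particles share a limiting speed, light has that speed too, and the number of species cancels, as anticipated in Ref.~\cite{LVS}.

For the same range of masses and $v_j=1$, restoring the units gives
\begin{equation}
\varepsilon_0=\frac{\ln N}{48\pi^2}\,\frac{e^2}{\hbar c}\sum_jq_j^2\;\Big[1+O\Big(\frac{\ln\ln N}{\ln N}\Big)\Big].
\label{final}
\end{equation}
This has the form of Eq.~(\ref{source}), with the adjustable ratio $\hbar\omega_0/mc^2$ replaced by a calculated number. Neither the masses nor the lattice spacing appear in it, whereas the one-loop formula diverges as the bare masses tend to zero.\footnote{The saturation has a natural reading, although the proof does not rely on it. At short wavelengths the induced squared charge is of order $1/N$, and the field is expected to add a term of this order to the squared mass of a scalar. Equation~(\ref{sumrule}) then has the one-loop form in terms of the dressed masses.} In terms of the fine structure constant, the count of light charged species is
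\begin{equation}
\sum_jq_j^2=\frac{12\pi}{\alpha\ln N}\Big[1+O\Big(\frac{\ln\ln N}{\ln N}\Big)\Big].
\end{equation}

In conclusion, the model (\ref{model}) contains no Maxwell term, yet its long-wavelength linear response is that of a medium whose permittivity and permeability we have calculated, with bounds on the error. The one-loop sum rule holds at infinite bare charge for bare masses above about $N^{-1/2}$ times the cutoff. Below that scale, a sum rule independent of the masses takes over.

The result has definite limits. The proof needs positive loop weights, so it covers scalars and does not cover electrons. The masses are bare and nonnegative, and we have not treated a cancellation of the induced mass by fine tuning. We have bounded the response from both sides without showing that it has an exact limit. Finally, the threshold $N_0$ produced by our estimates is very large, so Eq.~(\ref{final}) is not a numerical prediction for the known particles.

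\end{document}
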